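\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\ddL}{\overline\partial\,\overline\partial^{\Lambda}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Complex manifolds with symplectic $(1,1)$-forms]{A short proof of the Tomassini--Wang theorems on complex manifolds with symplectic $(1,1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold carrying a symplectic form of type $(1,1)$. Tomassini and Wang showed that the $\ddL$-Lemma survives small changes of the symplectic form. They showed that it can be lost under small changes of the complex structure, but not when the $\partial\dbar$-Lemma also holds. They also proved Hard Lefschetz and Nomizu type theorems for the associated Bott--Chern and Aeppli cohomologies. We give short proofs of all these results, based on one computation with primitive forms. The proofs need no fourth order elliptic theory, no numerical characterization of the $\ddL$-Lemma, and no computation of the cohomology of the deformed manifolds.
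\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, powers of the K\"ahler class identify the cohomology groups of complementary degrees. On a compact symplectic manifold this Hard Lefschetz Condition may fail. By work of Mathieu, Yan, Merkulov and Guillemin \cite{Ma,Y,Me,G} (see also \cite{C}), it holds exactly when the $dd^\Lambda$-Lemma does. When the manifold is complex and the symplectic form $\omega$ has type $(1,1)$, one can replace $d$ by $\dbar$. Tomassini and Wang \cite{TW18} obtained in this way the $\ddL$-Lemma, which corresponds to the Hard Lefschetz Condition on Dolbeault cohomology.

In \cite{TW} they proved three theorems about this lemma and the cohomologies $H_{\dbar^\Lambda}$, $H_{BC}$, $H_A$ of the pair $(\dbar,\dbar^\Lambda)$. Our aim is to simplify the proofs. The statements and the examples are theirs. Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $\omega$ is a symplectic $(1,1)$-form on $X$.

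\begin{thmA}\leavevmode
\begin{enumerate}
\item The Hard Lefschetz Condition holds on $H_{BC}(X)$ and on $H_A(X)$.
\item For every admissible Hermitian metric it also holds on the harmonic spaces $\cH_{BC}(X)$ and $\cH_A(X)$. The Kodaira--Thurston surface has an admissible metric for which neither space is closed under wedge product.
\item The $\ddL$-Lemma fails on the Kodaira--Thurston surface and on the Iwasawa manifold of Section~\ref{se:ex}.
\end{enumerate}
\end{thmA}

Part (1) goes as in the real case \cite{TY}. Part (2) needs only the fact that the orthogonal complement of an $sl_2$-submodule is a submodule, together with two explicit products. The next result is of Nomizu type.

\begin{thmB}
Let $\Psi=\{\xi^1,\dots,\xi^n\}$ be a smooth global frame of $(1,0)$-forms in which $\omega$ has constant coefficients. If $H_{\dbar}(X)$ is $\Psi$ reduced, then so are $H_{\dbar^\Lambda}(X)$, $H_{BC}(X)$ and $H_A(X)$. If $\Psi$ is complex nilpotent, all four cohomologies are $\Psi$ reduced.
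\end{thmB}

In \cite{TW} the first assertion is deduced from a comparison theorem of Angella--Kasuya \cite{AK19}. We observe instead that the forms with constant coefficients have an acyclic complement, on whose cohomology the Hard Lefschetz Condition holds trivially. The second assertion also requires the Dolbeault case, which is due to \cite{CFGU,RTW} and has recently been extended to all complex nilmanifolds \cite{HST}. We prove the case we need directly from Cartan's homotopy formula. The main result concerns deformations.

\begin{thmC}\leavevmode
\begin{enumerate}
\item Let $\omega_t$ be a smooth family of symplectic $(1,1)$-forms on $X$. If $(X,\omega_0)$ satisfies the $\ddL$-Lemma, so does $(X,\omega_t)$ for small $t$.
\item Suppose that $(X,\omega)$ satisfies both the $\partial\dbar$-Lemma and the $\ddL$-Lemma, and let $X_t$ be a smooth family of deformations of $X=X_0$. Then $\omega$ extends to a smooth family of symplectic $(1,1)$-forms $\omega_t$ on $X_t$ for small $t$. For every such extension, $(X_t,\omega_t)$ satisfies both lemmas for small $t$.
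\item There is a complex analytic family $\{N_t\}_{t\in\C}$ of Nakamura threefolds with symplectic $(1,1)$-forms such that $N_0$ is geometrically Dolbeault formal and satisfies the $\ddL$-Lemma, while for $t\ne0$ the fibre $N_t$ is not Dolbeault formal and does not satisfy the $\ddL$-Lemma. Thus the $\ddL$-Lemma is not an open condition on the complex structure.
\end{enumerate}
\end{thmC}

The proof of (2) in \cite{TW} uses the ellipticity of two fourth order Laplacians and the Fr\"olicher type inequality of \cite{AT15}. We show that the argument given there for (1), namely that invertibility is an open condition, covers (2) as well. For (3), \cite{TW} relies on theorems of Kasuya and of Angella--Kasuya \cite{AK17} that compute the cohomology of solvmanifolds and their deformations. Here a dimension count settles $N_0$, and a single closed $(2,2)$-form detects both failures on $N_t$.

Section~\ref{se:pre} fixes notation. Section~\ref{se:lemma} gives a direct proof of the equivalence between the $\ddL$-Lemma and the Hard Lefschetz Condition. Theorems A and B are proved in Section~\ref{se:AB}, and Theorem C in Section~\ref{se:def}.

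\medskip

\textbf{Remark.} We use without proof the linear algebra of $sl_2$, Hodge theory for the usual Dolbeault Laplacian, the Leray spectral sequence of a holomorphic fibre bundle, and three classical facts listed in Section~\ref{se:C}. One of these is the openness of the ordinary $\partial\dbar$-Lemma, which \cite{TW} also quotes.

\section{Preliminaries and notation}\label{se:pre}

Let $V=\bigoplus_k V_k$ be a graded vector space with finitely many non-zero pieces, and let $L$ be an operator of degree $2$. We call $k$ the \emph{weight}. The \emph{Hard Lefschetz Condition} (HLC) says that $L^k:V_{-k}\to V_k$ is bijective for all $k\geq0$. An element $u\in V_{-k}$, $k\geq 0$, is \emph{primitive} if $L^{k+1}u=0$. Under HLC every $u\in V$ has a unique \emph{Lefschetz decomposition}
\begin{equation}\label{eq:lef}
u=\sum_{0\le j\le k}L^ju_{jk},\qquad u_{jk}\in V_{-k}\ \text{primitive}.
\end{equation}
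We call $V$ a \emph{module} if it also carries an operator $\Lambda$ of degree $-2$ with $[L,\Lambda]=k$ on $V_k$. By the representation theory of $sl_2$, every module satisfies HLC, even in infinite dimension \cite{Y}.

The space $A=\bigoplus A^{p,q}(X)$ of complex forms is a module. Forms of degree $n+k$ have weight $k$, the operator $L$ is $\omega\wedge\cdot\,$, and $\Lambda$ is its symplectic adjoint, of bidegree $(-1,-1)$. We abbreviate the symplectic adjoint of $\dbar$ to
\[
\delta:=\dbar^\Lambda=[\dbar,\Lambda].
\]
Then
\begin{equation}\label{eq:comm}
[\dbar,L]=0,\qquad[\delta,L]=\dbar,\qquad[\delta,\Lambda]=0.
\end{equation}
The first identity is $\dbar\omega=0$. The Jacobi identity then gives the second, and also $[[\delta,\Lambda],L]=\delta-\delta=0$. As $[\delta,\Lambda]$ has weight $-3$ in the module $\operatorname{End}(A)$, it vanishes by HLC.

It follows that $e^{-\Lambda}\dbar e^{\Lambda}=\dbar+\delta=e^{-L}\delta e^{L}$, that is,
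\begin{equation}\label{eq:W}
\delta=W^{-1}\dbar\, W,\qquad W:=e^{\Lambda}e^{-L}.
\end{equation}
In particular $\delta^2=0$. Note that $W$ maps every submodule of $A$ onto itself. The operator $\dbar\delta=-\dbar\Lambda\dbar=-\delta\dbar$ commutes with $L$ and $\Lambda$, by \eqref{eq:comm}.

Now let $V\subset A$ be a submodule with $\dbar V\subset V$, and put $Z:=V\cap\ker\dbar\cap\ker\delta$. By the identities above,
\begin{equation}\label{eq:sub}
Z,\qquad \dbar\delta V,\qquad V\cap\ker\dbar\delta,\qquad \dbar V+\delta V\qquad\text{are submodules.}
\end{equation}
Besides the cohomologies $H_{\dbar}(V)$ of $\dbar$ and $H_{\dbar^\Lambda}(V)$ of $\delta$, we consider
\[
H_{BC}(V):=\frac{Z}{\dbar\delta V},\qquad H_A(V):=\frac{V\cap\ker\dbar\delta}{\dbar V+\delta V}.
\]
We say that $V$ satisfies the \emph{$\ddL$-Lemma} if $Z\cap(\dbar V+\delta V)=\dbar\delta V$. When $V=A$ we write $X$ in place of $V$.

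Given a Hermitian metric, the Laplacians of \cite{TW} are the sums $\sum T^*T$, where $T$ runs over
\begin{align*}
&\dbar,\ \ \delta,\ \ (\dbar\delta)^*,\ \ \dbar\delta,\ \ \dbar^*\delta,\ \ \delta^*\dbar&&\text{for }\triangle_{BC},\\
&\dbar^*,\ \ \delta^*,\ \ \dbar\delta,\ \ \dbar\delta^*,\ \ \dbar^*\delta^*,\ \ \delta\dbar^*&&\text{for }\triangle_{A}.
\end{align*}
Their kernels in $A$ are therefore
\begin{equation}\label{eq:harm}
\cH_{BC}=\ker\dbar\cap\ker\delta\cap(\dbar\delta A)^\perp,\qquad
\cH_A=\ker\dbar\delta\cap(\dbar A+\delta A)^\perp .
\end{equation}
The metric is \emph{admissible} if the eigenvalues of $\omega$ with respect to it are all $\pm1$. The word \emph{harmonic}, used alone, refers to the Dolbeault Laplacian.

\section{The \texorpdfstring{$\ddL$}{dbar dbar-Lambda}-Lemma}\label{se:lemma}

The following criterion is the Merkulov--Guillemin theorem in the form given in \cite{TW18}. The usual proof first finds representatives in $Z$ and then argues by induction on the degree; see \cite{C} and \cite[Section 1]{AK19}. We solve the equation $u=\dbar\delta v$ in one step. The computation is close in spirit to the description of primitive cohomologies by Lefschetz maps in \cite{TTY}.

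\begin{theorem}\label{th:crit}
Let $V\subset A$ be a submodule with $\dbar V\subset V$. Then $V$ satisfies the $\ddL$-Lemma if and only if $H_{\dbar}(V)$ satisfies HLC. In that case the natural map $H_{BC}(V)\to H_{\dbar}(V)$ is bijective.
\end{theorem}

\begin{proof}
Assume HLC, and let $u\in Z\cap\dbar V$. We claim that $u\in\dbar\delta V$. Decompose $u$ as in \eqref{eq:lef} inside the module $Z$. Taking classes gives a Lefschetz decomposition of $0$ in $H_{\dbar}(V)$, so each $u_{jk}$ lies in $\dbar V$ by uniqueness. Since $L$ commutes with $\dbar\delta$, we may assume that $u=\dbar a$ is primitive of weight $-k$, with $a\in V_{-k-1}$.

Then $L^{k+1}a$ is $\dbar$-closed. By HLC it equals $L^{k+1}z+\dbar y$ with $z\in V_{-k-1}\cap\ker\dbar$ and $y\in V_k$. By \eqref{eq:lef} we have $y=L^kb+L^{k+1}c$, with $b\in V_{-k}$ primitive and $c\in V_{-k-2}$. From \eqref{eq:comm},
\[
0=\delta L^{k+1}b=L^{k+1}\delta b+(k+1)\,\dbar L^kb .
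\]
Hence
\[
L^{k+1}a=L^{k+1}\Big(z-\frac{\delta b}{k+1}+\dbar c\Big).
\]
Cancel $L^{k+1}$, which is injective on $V_{-k-1}$, and apply $\dbar$. This gives $u=-\dbar\delta b/(k+1)$, as claimed.

So $Z\cap\dbar V=\dbar\delta V$. Applying $W^{-1}$ and using \eqref{eq:W} and \eqref{eq:sub}, we get $Z\cap\delta V=\dbar\delta V$. Finally, if $\dbar v+\delta v'$ lies in $Z$, then so does each summand. This proves the $\ddL$-Lemma.

Conversely, assume the $\ddL$-Lemma. Then $H_{BC}(V)\to H_{\dbar}(V)$ is clearly injective. If $\dbar u=0$, then $\delta u\in Z\cap\delta V$, so $\delta u=\delta\dbar v$ for some $v\in V$, and $u-\dbar v\in Z$. Thus the map is also surjective. It commutes with $L$, and $H_{BC}(V)$ is a module by \eqref{eq:sub}. Hence $H_{\dbar}(V)$ satisfies HLC.
\end{proof}

\section{Proofs of Theorems A and B}\label{se:AB}

\subsection{The Kodaira--Thurston surface and the Iwasawa manifold}\label{se:ex}

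We need only the structure equations of these two compact nilmanifolds. Write $\varphi^{1\bar2}=\varphi^1\wedge\overline{\varphi^2}$, and so on. The Kodaira--Thurston surface has a global $(1,0)$-coframe and a symplectic form with
\[
d\varphi^1=0,\qquad d\varphi^2=-\tfrac i2\varphi^{1\bar1},\qquad
\omega=\tfrac12(\varphi^{1\bar2}+\varphi^{\bar12}).
\]
The metric with fundamental form $\frac i2(\varphi^{1\bar1}+\varphi^{2\bar2})$ is admissible. The Iwasawa manifold, with the complex structure chosen in \cite{TW}, has a global $(1,0)$-coframe and a symplectic form with
\[
d\psi^1=d\psi^2=0,\qquad d\psi^3=-\psi^{\bar12},\qquad
\omega=i\psi^{2\bar2}+\psi^{1\bar3}-\psi^{3\bar1}.
\]

\subsection{Proof of Theorem A}

(1) Both spaces are modules, by \eqref{eq:sub}.

\smallskip

(2) At a point, diagonalize $\omega$ in a unitary coframe $\xi^j$, with eigenvalues $\lambda_j$, and put $L_j=i\xi^{j\bar j}\wedge\cdot\,$. Then $L=\sum\lambda_jL_j$ and $\Lambda=\sum\lambda_j^{-1}L_j^*$. So $\Lambda=L^*$ for an admissible metric, and the orthogonal complement of a submodule is a submodule. By \eqref{eq:sub} and \eqref{eq:harm}, $\cH_{BC}$ and $\cH_A$ are modules, hence satisfy HLC.

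On the Kodaira--Thurston surface, the only monomials that are not $\dbar$-closed are $\varphi^2$ and $\varphi^{2\bar2}$. The antilinear Hodge star sends a monomial to a constant multiple of the complementary one. So all monomials other than $\varphi^2$, $\varphi^{2\bar2}$, $\varphi^{1\bar1\bar2}$, $\varphi^{1\bar1}$ are harmonic.

A harmonic form killed by $\Lambda$ lies in $\cH_{BC}$. Thus $\varphi^{12},\varphi^{\bar2}\in\cH_{BC}$. Their product $-2L\varphi^2$ is not in the module $\cH_{BC}$, because $\Lambda L\varphi^2=\varphi^2$ is not $\dbar$-closed.

If $u$ and $Lu$ are harmonic, then $u\in\cH_A$, because $\delta^*=[L,\dbar^*]$. Since $L\varphi^1=-\frac12\varphi^{12\bar1}$ and $L\varphi^{\bar1\bar2}=0$, we get $\varphi^1,\varphi^{\bar1\bar2}\in\cH_A$. Their product $2i\,\dbar\varphi^{2\bar2}$ is non-zero and $\dbar$-exact, so it is not in $\cH_A$.

\smallskip

(3) If a $d$-closed $(0,1)$-form equals $\dbar f$, then $\partial\dbar f=0$, and $f$ is constant by the maximum principle. So $\varphi^{\bar1}$ and $\psi^{\bar1}$ have non-zero Dolbeault classes. On the other hand,
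\[
\omega\wedge\varphi^{\bar1}=-i\,\dbar\varphi^{2\bar2},\qquad
\omega^2\wedge\psi^{\bar1}=-2i\,\dbar\psi^{3\bar21\bar3}.
\]
Thus HLC fails on both manifolds, and Theorem~\ref{th:crit} applies. \qed

\subsection{Proof of Theorem B}

Let $A_\Psi$ be the space of forms with constant coefficients in the coframe $\xi^j,\overline{\xi^j}$. A cohomology $H_\sharp(X)$ is \emph{$\Psi$ reduced} if it is isomorphic to $H_\sharp(A_\Psi)$ in each bidegree. For $\sharp=\dbar$ this presupposes that $A_\Psi$ is a complex, that is, $\dbar A_\Psi\subset A_\Psi$. The frame is \emph{complex nilpotent} if, in a suitable numbering, each $d\xi^j$ is a constant linear combination of the forms $\xi^{kl}$ and $\xi^{k\bar l}$ with $k,l<j$.

Assume $\dbar A_\Psi\subset A_\Psi$, and put
\[
K:=\Big\{u\in A:\ \int_Xu\wedge v=0\ \text{ for all }v\in A_\Psi\Big\}.
\]
The top monomial is a constant multiple of $\omega^n$. So $K$ consists of the forms whose coefficients all have mean zero with respect to $\omega^n$; it is the kernel of the averaging map used in \cite{TW}. Hence
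\begin{equation}\label{eq:split}
A=A_\Psi\oplus K.
\end{equation}
Both summands are bigraded. They are submodules, since $L$ and $\Lambda$ are constant matrices in this coframe. Also $\dbar K\subset K$ by Stokes' theorem. Therefore $H_\sharp(X)=H_\sharp(A_\Psi)\oplus H_\sharp(K)$ for all four cohomologies.

Suppose that $H_{\dbar}(X)$ is $\Psi$ reduced. Counting dimensions gives $H_{\dbar}(K)=0$, and then $H_{\dbar^\Lambda}(K)=0$ by \eqref{eq:W}. The zero space satisfies HLC. So, by Theorem~\ref{th:crit}, $K$ satisfies the $\ddL$-Lemma and $H_{BC}(K)=0$. If $u\in K$ and $\dbar\delta u=0$, that lemma gives $\dbar u=\dbar\delta v$ with $v\in K$. Then $u-\delta v\in K\cap\ker\dbar=\dbar K$, so $H_A(K)=0$. This proves the first assertion. The second now follows from the next lemma, which forces $H_{\dbar}(K)=0$.

\begin{lemma}
If $\Psi$ is complex nilpotent, then $A_\Psi$ contains the space $\cH$ of harmonic forms of the metric for which $\Psi$ is unitary.
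\end{lemma}

\begin{proof}
Let the dual vector fields $\zeta_j,\bar\zeta_j$ act on forms by differentiating their coefficients. By nilpotency every monomial of degree $2n-1$ is $d$-closed. So these fields are divergence free, and $\bar\zeta_j^{\,*}=-\zeta_j$. Hence $\dbar$ and $\dbar^*$ belong to the algebra $R$ of operators generated by the $\zeta_j$, the $\bar\zeta_j$ and the constant matrices.

Let $F_k$ be the space of forms killed by $\zeta_l$ and $\bar\zeta_l$ for all $l>k$. Thus $F_n=A$ and $F_0=A_\Psi$. The bracket of two of our fields is a constant combination of fields of index larger than both. Hence $R$ preserves $F_k$, and on $F_k$ the operators $\zeta_k,\bar\zeta_k$ commute with $R$.

Suppose $\cH\subset F_k$ with $k\ge1$. Then $\zeta_k$ and $\bar\zeta_k$ preserve the finite dimensional space $\cH$, and $\bar\zeta_k$ is a normal operator on it. Let $\iota$ be contraction with $\bar\zeta_k$. The derivation $T=\dbar\iota+\iota\dbar$ sends $\dbar$-closed forms to $\dbar$-exact forms. Moreover $T-\bar\zeta_k$ is a constant matrix that lowers the sum of the indices of a monomial, so $(T-\bar\zeta_k)^m=0$ for some $m$. For $u\in\cH$, expanding $(T-\bar\zeta_k)^mu=0$ shows that the harmonic form $\bar\zeta_k^{\,m}u$ is $\dbar$-exact, hence zero.

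A normal nilpotent operator vanishes. So $\bar\zeta_k$ and its adjoint $-\zeta_k$ kill $\cH$, that is, $\cH\subset F_{k-1}$. By descending induction, $\cH\subset F_0$.
\end{proof}

\section{Deformations of Nakamura manifolds}\label{se:def}

A complex manifold is \emph{geometrically Dolbeault formal} if, for some Hermitian metric, its harmonic forms are closed under wedge product. It is \emph{Dolbeault formal} if the bidifferential bigraded algebra $(A,\partial,\dbar)$ is joined to one with $\dbar=0$ by a chain of morphisms inducing isomorphisms in $\dbar$-cohomology.

Let $a,b,c$ be $\dbar$-closed forms of pure type with $a\wedge b=\dbar f$ and $b\wedge c=\dbar g$. The \emph{Massey product} $\langle[a],[b],[c]\rangle$ is the class of $f\wedge c-(-1)^{\deg a}a\wedge g$ modulo $[a]H_{\dbar}+H_{\dbar}[c]$. It is preserved along such a chain, so it vanishes on a Dolbeault formal manifold. From now on we omit the wedge sign.

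\subsection{The family and its central fibre}

We take the manifold from \cite{N} and the deformation from \cite{TW}. Choose a matrix in $SL_2(\Z)$ with eigenvalues $e^{\pm\lambda}$, $\lambda>0$. Diagonalizing it over $\R$ turns $\Z[i]^2$ into a lattice $\Gamma''\subset\C^2$ preserved by $\operatorname{diag}(e^\lambda,e^{-\lambda})$. Put $\Gamma'=\lambda\Z+2\pi i\Z$, and let $N$ be the compact quotient of $\C^3$ by the maps
\[
z\mapsto(z_1+w_1,\ e^{w_1}z_2+w_2,\ e^{-w_1}z_3+w_3),\qquad w_1\in\Gamma',\ (w_2,w_3)\in\Gamma''.
\]
Since $e^{w_1}$ is real, the following forms descend to $N$:
\begin{align*}
\alpha_1&=dz_1,&\alpha_2&=e^{-z_1}dz_2,&\alpha_3&=e^{z_1}dz_3,\\
\beta_1&=d\bar z_1,&\beta_2&=e^{-z_1}d\bar z_2,&\beta_3&=e^{z_1}d\bar z_3 .
\end{align*}

Put $\gamma=\alpha_3-t\beta_2$. On $N\times\C$, declare $\alpha_1,\alpha_2,\gamma,dt$ to be a frame of $(1,0)$-forms. This is a complex structure, with local holomorphic coordinates
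\[
z_1,\qquad z_2,\qquad z_3-te^{-2z_1}\bar z_2,\qquad t.
\]
So the fibres $N_t$ over $t\in\C$ form a complex analytic family. On each of them $\beta_1$ and $\beta_2$ have type $(0,1)$. Hence the closed form
\[
\sigma:=d\bar z_2\,dz_3=\beta_2\alpha_3=\beta_2\gamma
\]
and its conjugate $\bar\sigma=\alpha_2\beta_3$ have type $(1,1)$, and
\[
\omega:=\tfrac12(i\alpha_1\beta_1+\sigma+\bar\sigma)
\]
is a symplectic $(1,1)$-form on every $N_t$.

\begin{lemma}\label{le:central}
$N_0$ is geometrically Dolbeault formal and satisfies the $\ddL$-Lemma.
\end{lemma}

\begin{proof}
Let $C$ be the exterior algebra over $\C$ generated by the six $\dbar$-closed forms $\alpha_j,\beta_j$. It has dimension $64$. Take the metric for which the $\alpha_j$ are unitary. Each $\beta_j$ is $\bar\alpha_j$ times a function of modulus one, and the product of all six forms is a constant multiple of the volume form. So the antilinear Hodge star preserves $C$, and $C$ consists of harmonic forms.

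The coordinate $z_1$ defines a holomorphic fibre bundle $\pi:N_0\to E=\C/\Gamma'$, whose fibre is the torus $\C^2/\Gamma''$. The classes of $1,\beta_2,\beta_3,\beta_2\beta_3$ restrict to a basis of $H^{0,\bullet}_{\dbar}$ on each fibre, so they trivialize the vector bundle $\bigoplus_qR^q\pi_*\mathcal O$. The Leray spectral sequence gives
\[
\dim H^\bullet(N_0,\mathcal O)\le4\dim H^\bullet(E,\mathcal O_E)=8 .
\]
The $\alpha_j$ give $\bigoplus_p\Omega^p\simeq\mathcal O^{8}$, so $\dim H_{\dbar}(N_0)\le64$. Thus the harmonic forms are exactly the algebra $C$.

Evaluation at a point identifies $(C,\omega)$ with the exterior algebra of a symplectic vector space. So $H_{\dbar}(N_0)\simeq C$ satisfies HLC, and Theorem~\ref{th:crit} applies.
\end{proof}

\subsection{The deformed fibres}

\begin{lemma}\label{le:nearby}
For $t\ne0$, $N_t$ does not satisfy the $\ddL$-Lemma and is not Dolbeault formal.
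\end{lemma}

\begin{proof}
We have $d\beta_2=-\alpha_1\beta_2$ and $d\gamma=\alpha_1\gamma+2t\alpha_1\beta_2$. So on $N_t$,
\[
\dbar\beta_2=0,\qquad\dbar\gamma=2t\,\alpha_1\beta_2 .
\]
The closed $(2,2)$-form $\theta:=\alpha_1\beta_1\bar\sigma$ therefore satisfies
\begin{equation}\label{eq:theta}
\theta\alpha_1=0,\qquad\theta\beta_2=-\frac1{2t}\,\dbar(\gamma\beta_1\bar\sigma),\qquad\int_N\theta\sigma\ne0 .
\end{equation}

The form $\gamma\theta$ is $\dbar$-closed and $\int_N\beta_2\gamma\theta=\int_N\sigma\theta\ne0$, so $[\beta_2]\ne0$. But $\omega^2\beta_2=\frac i2\theta\beta_2$ is $\dbar$-exact. Hence HLC fails, and so does the $\ddL$-Lemma, by Theorem~\ref{th:crit}.

The Massey product $\langle[\alpha_1],[\beta_2],[\beta_2]\rangle$ is represented by $\gamma\beta_2/(2t)=-\sigma/(2t)$. By \eqref{eq:theta}, multiplication by $[\theta]$ kills $[\alpha_1]$ and $[\beta_2]$ but not $[\sigma]$. So this Massey product is non-zero.
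\end{proof}

\subsection{Proof of Theorem C}\label{se:C}

Part (3) is Lemmas~\ref{le:central} and~\ref{le:nearby}. For the other parts, let $X_t$ be a smooth family of complex structures, with a smooth family of Hermitian metrics. We recall three classical facts.
\begin{itemize}
\item[(a)] The Hodge numbers $h^{p,q}(X_t)$ are upper semicontinuous. If they are constant, then the harmonic spaces form smooth vector bundles, and the harmonic projection $P_t$ and the Green operator $G_t$ depend smoothly on $t$ \cite[Chapter 7]{Ko}.
\item[(b)] Every compact complex manifold satisfies Fr\"olicher's inequality $\sum h^{p,q}\ge\sum b_k$. If the $\partial\dbar$-Lemma holds, this is an equality, holomorphic forms are $d$-closed, and $h\mapsto[\bar h]$ is a bijection $H^{2,0}_{\dbar}\to H^{0,2}_{\dbar}$ \cite[Section 5]{DGMS}.
\item[(c)] If $X_0$ satisfies the $\partial\dbar$-Lemma, so does $X_t$ for small $t$; see \cite[Proposition 9.21]{V} or \cite{AT13}.
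\end{itemize}

\begin{proof}[Proof of Theorem C $(1)$ and $(2)$]
In case (1) put $X_t=X$. In case (2), facts (a) and (b) give, for small $t$,
\[
h^{p,q}(X_t)\le h^{p,q}(X_0),\qquad
\sum h^{p,q}(X_t)\ge\sum b_k=\sum h^{p,q}(X_0).
\]
So in both cases the Hodge numbers are constant near $t=0$. Let $\omega_t$ be any smooth family of symplectic $(1,1)$-forms on $X_t$ extending the given form. By (a), the Lefschetz maps $u\mapsto P_t(\omega_t^k\,u)$ are smooth maps between the bundles of harmonic forms of degrees $n-k$ and $n+k$. They are invertible at $t=0$ by Theorem~\ref{th:crit}, hence for small $t$. By Theorem~\ref{th:crit} again, $(X_t,\omega_t)$ satisfies the $\ddL$-Lemma. In case (2) it also satisfies the $\partial\dbar$-Lemma, by (c).

It remains to see that a family $\omega_t$ exists in case (2). This is a variant of the Kodaira--Spencer stability theorem; compare \cite[Proposition 2.5]{LU}. Let $\eta_t$ be the $(0,2)$-part of $\omega$ on $X_t$. It is $\dbar_t$-closed, and $\eta_0=0$. By (b) and (c),
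\[
\eta_t=\bar h_t+\dbar_t\nu_t,\qquad\nu_t:=\dbar_t^*G_t(\eta_t-\bar h_t),
\]
for a unique holomorphic $2$-form $h_t$. By (a), $h_t$ and $\nu_t$ are smooth in $t$, and they vanish at $t=0$. The closed form $\rho_t=\bar h_t+d\nu_t$ has $(0,2)$-part $\eta_t$ and no $(2,0)$-part. Hence $\omega_t:=\omega-\rho_t-\bar\rho_t$ is real, closed and of type $(1,1)$ on $X_t$. Since $\omega_0=\omega$, it is non-degenerate for small $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK17} D. Angella and H. Kasuya, \emph{Cohomologies of deformations of solvmanifolds and closedness of some properties}, North-West. Eur. J. Math. \textbf{3} (2017), 75--105.

\bibitem{AK19} D. Angella and H. Kasuya, \emph{Symplectic Bott--Chern cohomology of solvmanifolds}, J. Symplectic Geom. \textbf{17} (2019), 41--91; arXiv:1308.4258.

\bibitem{AT13} D. Angella and A. Tomassini, \emph{On the $\partial\dbar$-Lemma and Bott--Chern cohomology}, Invent. Math. \textbf{192} (2013), 71--81.

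\bibitem{AT15} D. Angella and A. Tomassini, \emph{Inequalities \`a la Fr\"olicher and cohomological decompositions}, J. Noncommut. Geom. \textbf{9} (2015), 505--542.

\bibitem{C} G. R. Cavalcanti, \emph{New aspects of the $dd^c$-lemma}, D.Phil. thesis, Oxford; arXiv:math/0501406.

\bibitem{CFGU} L. A. Cordero, M. Fern\'andez, A. Gray and L. Ugarte, \emph{Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5405--5433.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{G} V. Guillemin, \emph{Symplectic Hodge theory and the $d\delta$-lemma}, preprint, MIT, 2001.

\bibitem{HST} K. Hasegawa, L. Sillari and A. Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

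\bibitem{Ko} K. Kodaira, \emph{Complex manifolds and deformation of complex structures}, Springer, 1986.

\bibitem{LU} A. Latorre and L. Ugarte, \emph{On the stability of compact pseudo-K\"ahler and neutral Calabi--Yau manifolds}, arXiv:2001.04821.

\bibitem{Ma} O. Mathieu, \emph{Harmonic cohomology classes of symplectic manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem{Me} S. A. Merkulov, \emph{Formality of canonical symplectic complexes and Frobenius manifolds}, Internat. Math. Res. Notices (1998), no. 14, 727--733.

\bibitem{N} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. \textbf{10} (1975), 85--112.

\bibitem{RTW} S. Rollenske, A. Tomassini and X. Wang, \emph{Vertical-horizontal decomposition of Laplacians and cohomologies of manifolds with trivial tangent bundles}, Ann. Mat. Pura Appl. (4) \textbf{199} (2020), 833--862.

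\bibitem{TW18} A. Tomassini and X. Wang, \emph{Some results on the Hard Lefschetz Condition}, Internat. J. Math. \textbf{29} (2018), 1850095.

\bibitem{TW} A. Tomassini and X. Wang, \emph{Cohomologies of complex manifolds with symplectic $(1,1)$-forms}, arXiv:2004.08841.

\bibitem{TTY} C.-J. Tsai, L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: III}, J. Differential Geom. \textbf{103} (2016), 83--143.

\bibitem{TY} L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: I}, J. Differential Geom. \textbf{91} (2012), 383--416.

\bibitem{V} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem{Y} D. Yan, \emph{Hodge structure on symplectic manifolds}, Adv. Math. \textbf{120} (1996), 143--154.

\end{thebibliography}

\end{document}
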